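# The strong renewal theorem for an arbitrary law on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions on a probability law on $[0,\infty)$ for the strong renewal theorem to hold, with no a priori assumption on the tail, and we identify the asymptotics. For regularly varying tails of index $-\alpha$, $0<\alpha<1$, the conditions reduce to the criterion of Caravenna and Doney. As special cases we settle the semistable range $\alpha\le 1/2$ left open by Kevei and Terhesiu, and we obtain a criterion at index zero.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with law $F\ne\delta_0$ on $[0,\infty)$, and let $S_n=X_1+\dots+X_n$. Put $\overline F(x)=F((x,\infty))$, $U=\sum_{n\ge0}F^{*n}$ and $U(x)=U([0,x])$. If $F$ is arithmetic, let $h$ be its span. Otherwise fix any $h>0$. We study
$$u(x)=h^{-1}U((x-h,x]).$$
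Define
$$m(x)=E\min(X,x),\quad \mu(x)=E[X;X\le x],\quad A(x)=\frac{x}{m(x)},\quad \theta(x)=\frac{\mu(x)}{m(x)},$$
with $A(0)=1/\overline F(0)$. Almost everywhere $\theta=xA'/A$, so $\theta\in[0,1]$ is a local index. If $\overline F$ is regularly varying with index $-\alpha\in[-1,0]$, then $\theta\to\alpha$.

### 1.1 Previous results

For finite mean, $u\to1/EX$ by the theorems of Erdős–Feller–Pollard and Blackwell [F, Ch. XI]. For infinite mean, the best results I know are the following.

* **Regular variation.** If $\overline F$ is regularly varying with index $-\alpha$, $1/2<\alpha\le1$, then
$$m(x)u(x)\to 1/(\Gamma(\alpha)\Gamma(2-\alpha))\tag{1.1}$$
(Garsia–Lamperti [GL], Erickson [E1]). For $0<\alpha\le1/2$, Caravenna and Doney [CD, Theorem 1.4] proved that (1.1) holds if and only if
$$\lim_{\delta\to0}\limsup_{x\to\infty}\frac{x}{A(x)}\int_{[1,\delta x]}\frac{A(z)^2}{z}\,F(x-dz)=0.\tag{CD}$$
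Here $F(x-dz)$ is the law of $x-X$.
* **Relative stability.** Uchiyama [U] proved $mu\to1$ when $m$ is slowly varying.
* **Semistable laws.** Kevei and Terhesiu [KT] found the asymptotics of $u$ in the domain of geometric partial attraction of a semistable law of index $\alpha\in(1/2,1]$. They leave $\alpha\le1/2$ open, including whether the asymptotics hold outside a set of density zero [KT, end of §6].
* **Index zero.** If $X$ is integer valued and $P(X=n)$ is regularly varying with index $-1$, then $u(n)\sim P(X=n)/\overline F(n)^2$ (Nagaev [N]; see also Alexander–Berger [AB]).

### 1.2 The main theorem

Asymptotic statements below refer to arbitrary sequences $x=x_n\to\infty$, $t=t_n$, $z=z_n$, and so on. A statement valid for all such sequences is automatically uniform, and we use this freely.

Each result above says that $u$ is asymptotic to a function that is nearly constant on intervals of length $o(x)$. For a general law we therefore say that the *strong renewal theorem* holds if $u$ is eventually positive and
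$$u(x+t)\sim u(x)\quad\text{whenever }x\to\infty,\ t=o(x).\tag{SRT}$$
Parts (i) and (ii) of Theorem 1 show that this property determines the main term. For regularly varying tails with $0<\alpha\le1$, it is equivalent to (1.1).

Put $q(x)=F((x/2,x])$, $p_z(x)=z^{-1}F((x-z,x])$ and $\Phi(\lambda)=1-Ee^{-\lambda X}$. Fix $x_0$ with $\mu(x_0)>0$, and define
$$b(x)=\frac{A(x)}{x}\Big(e^{-1/\theta(x)}+A(x)q(x)\Big)\quad(x\ge x_0),\qquad \pi(x)=\frac{b(x)}{A(x)^2}.$$
Set $b=b(x_0)$ on $[0,x_0]$. Then $b$ is bounded away from $0$ and $\infty$ on compact sets. Consider the following conditions on $F$.

**(H1)** $b(y)\asymp b(x)$ uniformly for $x\le y\le2x$.

**(H2)** Whenever $x\to\infty$, $0<z=o(x)$ and $A(z)\asymp A(x)$:

* (a) $p_z(x+t)-p_z(x)=o(\pi(x))$ for $t=o(x)$;
* (b) if also $\theta(x)\to0$, then $\liminf p_z(x)/\pi(x)>0$.

**(H3)** Whenever $x\to\infty$ and $A(s)=o(A(x))$,
$$J(x,s):=\int_{[0,s]}A(z)b(z)\,F(x-dz)=o(b(x)).$$

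**Theorem 1.** *For every law $F\neq\delta_0$ on $[0,\infty)$, (SRT) holds if and only if (H1), (H2) and (H3) hold. In that case $u\asymp b$ at infinity, and the exact asymptotics are as follows.*

*(i) If $x\to\infty$ and $\theta(x)\to0$, there exist $z=o(x)$ with $A(z)\asymp A(x)$. For every such $z$,*
$$u(x)\sim p_z(x)/\overline F(x)^2 .$$

*(ii) Suppose $x_n\to\infty$, $\liminf\theta(x_n)>0$, and*
$$k_n\asymp A(x_n),\qquad k_n\Phi(\lambda/x_n)\to\Psi(\lambda)\quad(\lambda>0).\tag{1.2}$$
*Then the measure with Laplace transform $1/\Psi$ has a positive continuous density $f$ on $(0,\infty)$, and*
$$f_n(r):=\frac{x_n}{k_n}\,u(x_nr)\to f(r)\quad\text{locally uniformly on }(0,\infty).$$

Every sequence has a subsequence covered by (i) or (ii). Indeed, the functions $\lambda\mapsto A(x)\Phi(\lambda/x)$ are concave and lie between $\min(1,\lambda)/2$ and $\max(1,\lambda)$.

### 1.3 Consequences

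**Corollary 2.** *(a) If $\limsup x\overline F(x)/m(x)<1$, then (SRT) is equivalent to (CD).*

*(b) If $\limsup x\overline F(x)/m(x)<1$ and (1.2) holds, then, with or without (CD), $f_n$ converges in $L^1_{\rm loc}[0,\infty)$ to a function with Laplace transform $1/\Psi$.*

*(c) If $A(z)/A(x)\le C(z/x)^\beta$ for $1\le z\le x$ and some $\beta>1/2$, then (SRT) holds. In particular it holds if $\limsup x\overline F(x)/m(x)<1/2$.*

For example, the mere bounds $\overline F(x)\asymp x^{-\alpha}$ with $1/2<\alpha<1$ imply (SRT). The constant $1/2$ in (c) is sharp by [CD].

Next take the setting of [KT]. Here $k_{n+1}/k_n\to c>1$ and $S_{k_n}/a_n\Rightarrow Z_1$, where $Z$ is a driftless semistable subordinator of index $\alpha\in(0,1)$ with Lévy measure $\Lambda$. Then $a_{n+1}/a_n\to c^{1/\alpha}$ and $\overline F(x)\asymp\ell(x)x^{-\alpha}$ with $\ell$ slowly varying ([M]; see [KT, §3]). Each $Z_t$ has support $[0,\infty)$ and a bounded density $\zeta_t$ that is continuous on $\mathbb R$ [S, §24]. Put
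$$f_Z(r)=\int_0^\infty\zeta_t(r)\,dt.$$
In terms of the densities $g_\lambda$ of [KT], this is $\alpha r^{\alpha-1}\int_0^\infty g_{(r/y)^\alpha}(y)y^{-\alpha}dy$, the limiting form of their main term.

**Corollary 3.** *In this setting, for every $\alpha\in(0,1)$,*
$$\frac{a_n}{k_n}u(a_nr)\to f_Z(r)\quad\text{in }L^1_{\rm loc}[0,\infty).$$
*Hence the difference tends to zero outside a set of points $x=a_nr\in[a_n,a_{n+1})$ of density zero. Condition (CD) holds if and only if $f_Z$ is finite and continuous and the convergence is locally uniform on $(0,\infty)$.*

*For $\alpha>1/2$, (CD) always holds. For $\alpha=1/2$ and $\ell\equiv1$, it holds if and only if $\Lambda$ has no atoms.*

**Corollary 4.** *Let $\varphi$ be positive and continuous on $[0,\infty)$ and regularly varying with index $-1$. Suppose $\overline F(x)\sim\int_x^\infty\varphi$. Then $u\sim\varphi/\overline F^{\,2}$ if and only if both of the following hold as $x\to\infty$:*

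*(a) $p_z(x)\sim\varphi(x)$ whenever $z=o(x)$ and $\overline F(z)\asymp\overline F(x)$;*

*(b) $\int_{[0,s]}\varphi(z)\overline F(z)^{-3}F(x-dz)=o(\varphi(x)\overline F(x)^{-2})$ whenever $\overline F(x)=o(\overline F(s))$.*

We treat only nonnegative steps, so the two-sided results of [CD] and [U] are not covered.

**Method.** Unlike [CD] and [KT], we use no local limit theorem. We start from the classical identity (2.5), obtained by differentiating a generating function (compare [CNW]). Sufficiency follows by combining it with an $L^1$ smoothing estimate, and necessity by inverting it. Condition (H3) is modelled on (CD).

## 2. Preliminaries

Constants $c,C$ do not depend on auxiliary parameters such as $\eta,\varepsilon,L$ unless a subscript says so. Write $\Delta_tf=f-f(\cdot-t)$, and let $\|\cdot\|$ be the norm of $L^1(\mathbb R)$.

The function $A\ge1$ is continuous, nondecreasing and unbounded. For $L\ge1$, since $m$ is nondecreasing and concave and $m=\mu+x\overline F$,
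$$A(Lx)\le LA(x),\quad \theta(x/L)\le L\theta(x),\quad \overline F=\frac{1-\theta}{A},\quad \mu=\frac{x\theta}{A},\tag{2.1}$$
$$\log\frac{A(x)}{A(x/L)}=\int_{x/L}^x\theta(y)\frac{dy}{y}\le L\theta(x).\tag{2.2}$$
In particular $A(s)=o(A(x))$ implies $s=o(x)$. Since $e^{-1/\theta}\le\theta$ and $Aq\le2\theta$, for $x\ge s\ge x_0$ we have
$$b(x)\le\frac{3A(x)\theta(x)}{x},\qquad \int_s^xAb\le\frac32A(x)^2,\qquad\int_s^\infty\pi\le\frac3{A(s)}.\tag{2.3}$$

The identity $\int_{[0,x]}\overline F(x-y)U(dy)=1$ and its integrated form $\int_0^xU(x-y)\overline F(y)dy=x$ give the standard bounds [E2]
$$A(x)\le U(x)\le\min\{2A(x),\,1/\overline F(x)\}.\tag{2.4}$$
Also $U((y-z,y])\le U(z)$. Hence $u$ is bounded, as is $U*|\psi|$ for every Schwartz function $\psi$.

Let $\sigma_z=z^{-1}1_{[0,z)}$, so that $u=U*\sigma_h$ and $p_z=F*\sigma_z$. Define
$$N(dy)=yF(dy),\quad n_z=N*\sigma_z,\quad v=u*\sigma_h,\quad w=u*u,\quad g=N*w.$$
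Summing $yF^{*n}(dy)=n\,(N*F^{*(n-1)})(dy)$ over $n$ gives
$$yU(dy)=(N*U*U)(dy).\tag{2.5}$$
Convolving with the triangular kernel $\sigma_h*\sigma_h$, and comparing that kernel with $\sigma_h$, we get
$$(x-2h)v(x)\le g(x)\le xv(x),\qquad u(x)\le v(x)+v(x+h).\tag{2.6}$$
Moreover,
$$w(x)=2\int_0^{x/2}u(y)u(x-y)\,dy\le4A(x)\sup_{[x/2,x]}u,\qquad U(\tfrac x2-h)^2\le\int_0^xw\le U(x)^2.\tag{2.7}$$
Splitting $N$ at $x/2$ and using (2.7) gives, for $x\ge x_0$,
$$\int_{3x/4}^xg\le4x^2b(x)+x^2\theta(x)\sup_{[x/8,x]}u.\tag{2.8}$$

Condition (H2a) has the following uniform form. For all $\delta,\eta>0$ there is $\varepsilon\in(0,1/4)$ such that
$$|p_z(y+t)-p_z(y)|\le\eta\pi(y)\quad\text{if } y\ge1/\varepsilon,\ \ z,|t|\le\varepsilon y,\ \ A(z)\ge\delta A(y).\tag{2.9}$$

**Lemma 5.** *Assume (H1) and (H2a).*

*(a) $\mu(y)\asymp\mu(x)$ and $\theta(y)\asymp\theta(x)$ for $x_0\le x\le y\le2x$.*

*(b) $p_z(y)\le C_\delta\pi(y)$ for large $y$, if $0<z\le y/2$ and $A(z)\ge\delta A(y)$.*

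*(c) For $x,z,t$ as in (H2a), $n_z(x+t)=xp_z(x)+o(x\pi(x))$.*

*Proof.* Note that $q(y)\le y\pi(y)$ for $y\ge x_0$.

(a) By (H1) and (2.3), $\mu(2x)-\mu(x)\le2xq(2x)\le Cx^2\pi(x)\le C\mu(x)$.

(b) Take $\varepsilon$ from (2.9) with $\eta=1$. If $z>\varepsilon y$, then $p_z(y)\le q(y)/(\varepsilon y)$. Otherwise, averaging (2.9) over $t\in[-\varepsilon y,0]$ gives $p_z(y)\le\pi(y)+q(y)/(\varepsilon y)$.

(c) We have $n_z(x+t)=(1+o(1))xp_z(x+t)$. Apply (H2a) and (b). ∎

**Lemma 6.** *Let $\nu$ be a locally finite measure and $k$ a probability density on $[0,r]$, where $r<z$. Suppose $|\nu*k-P|\le e$ on $[x-z,x+z]\cup[x'-z,x'+z]$, for constants $P,e\ge0$. Then*
$$|\nu*\sigma_z(x')-\nu*\sigma_z(x)|\le\frac{2r}{z-r}\,\nu*\sigma_z(x)+4e.$$

*Proof.* For every $y$,
$$\int_{y-z+r}^y\nu*k\le\nu((y-z,y])\le\int_{y-z}^{y+r}\nu*k.$$
So both values of $\nu*\sigma_z$ lie in $[(1-r/z)(P-e),(1+r/z)(P+e)]$. This interval has length $2rP/z+2e$, and $P\le e+\nu*\sigma_z(x)/(1-r/z)$. ∎

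## 3. Smoothing in $L^1$

Put $\|f\|_{(x)}=\int_{-\infty}^x|f|$ and $\omega(x,t)=\|\Delta_tu\|_{(x)}$.

**Proposition 7.** *Assume (H1) and (H2a). If $x\to\infty$, $t\ge0$ and $A(t)=o(A(x))$, then $\omega(x,t)=o(A(x))$.*

Write $\hat f(\xi)=\int e^{i\xi y}f(y)dy$. Fix a real Schwartz function $\rho$ with $\hat\rho=1$ on $[-\frac14,\frac14]$ and $\hat\rho=0$ outside $[-\frac12,\frac12]$. Put $\rho_s=s^{-1}\rho(\cdot/s)$.

**Lemma 8.** *If $\theta(s)\ge\vartheta>0$ and $s/2\le r\le s$, then $\|U*(\rho_r-\rho_s)\|\le C_\vartheta A(s)$. The constant does not depend on $F$.*

*Proof.* Replacing $X$ by $X/s$, we may assume $s=1$. Put $\psi=\rho_r-\rho_1$. Then $\hat\psi$ is supported in $\frac14\le|\xi|\le1$ and is bounded in $C^1$ uniformly in $r$.

Let $a=\Phi(1)$, so $m(1)/2\le a\le m(1)=1/A(1)$. Put $F_0(dy)=e^{-y}F(dy)$. Both $Q=a\sum_{n\ge0}F_0^{*n}$ and $R=(F-F_0)/a$ are probability measures. Expanding the powers of $F=F_0+aR$ gives
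$$U=a^{-1}\sum_{j\ge0}R^{*j}*Q^{*(j+1)}.\tag{3.1}$$
We have $1/\hat Q(\xi)=1+\beta_1-i\beta_2$, where
$$\beta_1=a^{-1}\int(1-\cos\xi y)F_0(dy)\ge0,\qquad\beta_2=a^{-1}\int\sin(\xi y)F_0(dy).$$

Let $\frac14\le\xi\le1$. The part $y\le1$ of $\beta_2$ is at least $\mu(1)/(8ea)\ge\vartheta/(8e)$. By Cauchy–Schwarz, $\sin^2\le2(1-\cos)$ and $\overline F(1)\le2a$, the part $y>1$ has modulus at most $2\sqrt{\beta_1}$. Thus $\beta_2+2\sqrt{\beta_1}\ge\vartheta/(8e)$. It follows that $|\hat Q|\le\gamma<1$ on the support of $\hat\psi$, with $\gamma$ depending only on $\vartheta$.

Also $|\hat Q'|\le\int y\,Q(dy)=a^{-1}E[Xe^{-X}]\le1$. Cauchy–Schwarz and Plancherel give $\|f\|\le C(\|\hat f\|_2+\|\hat f'\|_2)$. Hence $\|Q^{*(j+1)}*\psi\|\le C(j+1)\gamma^j$. Now sum in (3.1). ∎

**Lemma 9.** *Assume (H1) and (H2a). Put $G_s=U*(\rho_{x_0}-\rho_s)$ and $D(s)=\|G_s\|$. Then $D(s)\le CA(s)$ for $s\ge x_0$.*

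*Proof.* By Lemma 8, $D$ is bounded on compact subsets of $[x_0,\infty)$. Let $s$ be large and choose $r\in[x_0,s]$ with $A(r)=A(s)/6$. Let $F_1$ be the restriction of $F$ to $(s,\infty)$, and let $\kappa=\rho_{r/2}-\rho_{2s}$. We claim that for every $L\ge4$,
$$A(s)\|F_1*\kappa\|\le C/L+C_L\theta(s).\tag{3.2}$$

Put $z=r/L$ and $P=F_1*\sigma_z$. We have
$$\|\kappa-\kappa*\sigma_z\|\le z\|\kappa'\|\le C/L,\qquad \int\kappa=0,\qquad\int|\kappa(t)|(1+|t|/s)\,dt\le C.$$
Since $t\mapsto\|\Delta_tP\|$ is even and subadditive, it follows that
$$\|F_1*\kappa\|\le\frac{C}{LA(s)}+C\sup_{0\le t\le s}\|\Delta_tP\|.$$
Choose $T$ with $A(T)=LA(s)$, so that $T\ge4s$. Take $\varepsilon$ from (2.9) with $\delta=1/(6L^2)$ and $\eta=1/L$. For $0\le t\le s$ we bound $\int|\Delta_tP(y)|dy$ on three ranges.

* On $y\le s/\varepsilon$ it is at most $2\mu(s/\varepsilon)/s\le C_L\theta(s)/A(s)$, by Lemma 5(a).
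* On $y\ge T$ it is at most $2\overline F(T/2)\le4/(LA(s))$.
* On $s/\varepsilon<y<T$ we have $\Delta_tP=\Delta_tp_z$ and $A(z)\ge A(s)/(6L)\ge\delta A(y)$. By (2.9) and (2.3) the integral is at most $3/(LA(s))$.

This proves (3.2). Choose $L$, and then $\vartheta\in(0,\frac12)$, so that its right side is at most $1/4$ when $\theta(s)<\vartheta$.

Suppose $\theta(s)<\vartheta$. Then $\overline F(s)\ge1/(2A(s))$, so $\|F_1*\kappa\|\le\overline F(s)/2$. Since $\kappa*(\rho_r-\rho_s)=\rho_r-\rho_s$, the renewal equation gives
$$G_s=\rho_{x_0}-\rho_s+(F-F_1)*G_s+F_1*G_r+F_1*\kappa*(G_s-G_r).$$
Taking norms,
$$\overline F(s)D(s)\le2\|\rho\|+\overline F(s)D(r)+\tfrac12\overline F(s)\big(D(s)+D(r)\big).$$
Hence $D(s)\le CA(s)+3D(r)$, that is,
$$D(s)/A(s)\le C+\tfrac12D(r)/A(r).$$

Suppose instead $\theta(s)\ge\vartheta$. Lemma 8 gives $D(s)\le CA(s)+D(s/2)$. By Lemma 5(a) and (2.2), $A(s/2)\le\gamma A(s)$ for a fixed $\gamma<1$.

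In both cases $D(s)/A(s)\le C+\max(\gamma,\frac12)\sup_{[x_0,s]}D/A$. Since $D/A$ is locally bounded, it is bounded. ∎

*Proof of Proposition 7.* First let $t\in\mathbb R$ be fixed. We use the Choquet–Deny theorem [F, XI.9]: a bounded continuous solution of $\chi(y)=E\chi(y+X)$ is constant if $F$ is nonarithmetic, and $h$-periodic if $F$ has span $h$.

By mollification, any $\chi\in L^\infty$ annihilating $\{k-F*k:k\in C_c(\mathbb R)\}$ therefore annihilates $\Delta_t\sigma_h$. By Hahn–Banach, for each $\eta>0$ we can write
$$\Delta_t\sigma_h=k-F*k+k_1,\qquad k\in C_c(\mathbb R),\quad\|k_1\|\le\eta.$$
Here $k_1$ vanishes on some half-line $(-\infty,-K)$. Convolving with $U$ gives $\omega(x,t)\le\|k\|+\eta U(x+K)$. So $\omega(x,t)=o(A(x))$ for fixed $t$.

Since $\omega(x,t)\le4A(x)(1+|t|/x)$, dominated convergence gives $\|u-u*\rho_{x_0}\|_{(x)}=o(A(x))$.

Now let $t$ be as in the statement, and choose $s$ with $A(s)=\sqrt{A(t)A(x)}$. Then $s\to\infty$, $t=o(s)$ and $s=o(x)$. By Lemma 9,
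$$\|u-u*\rho_s\|_{(x)}\le o(A(x))+D(s)=o(A(x)).$$
Finally,
$$\|u*\Delta_t\rho_s\|_{(x)}\le2A(x)\int|\Delta_t\rho_s(y)|(1+|y|/x)\,dy\le CA(x)\,t/s.$$
As $\omega(x,t)\le2\|u-u*\rho_s\|_{(x)}+\|u*\Delta_t\rho_s\|_{(x)}$, the proof is complete. ∎

## 4. Sufficiency

Assume (H1)–(H3). Put $M(x)=\sup_{[0,x]}u/b$, so $M(x)\ge M(0)>0$. Since $u$ is bounded, (H1) shows that $M$ grows at most polynomially. By (2.7),
$$w\le CM(x)\,Ab\quad\text{on }[0,x].\tag{4.1}$$

### 4.1 The oscillation of $g$

We first show that for large $x$,
$$\int_{[0,x]}(Ab)(x-y)\,N(dy)\le Cxb(x).\tag{4.2}$$
By (H3) there is a fixed $\delta\in(0,\frac18)$ such that $J(x,s)\le b(x)$ when $x$ is large and $A(s)=\delta A(x)$. Such an $s$ satisfies $s\le x/8$. The range $x-y\le s$ contributes at most $xb(x)$. The range $x-y\ge x/2$ contributes at most $C\mu(x)A(x)b(x)\le Cxb(x)$.

Cover the rest by the ranges $x-y\in[js,(j+1)s)$, $1\le j\le x/(2s)$. By Lemma 5(b), each has $N$-mass at most $xs\,p_s(x-js)\le Cxs\,\pi(x)$. By (H1) and (2.3), together they contribute at most $Cx\pi(x)\int_s^xAb\le Cxb(x)$. This proves (4.2).

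**Lemma 10.** *If $x\to\infty$ and $0\le t=o(x)$, then $\Delta_tg(x)=o(M(x)\,xb(x))$.*

*Proof.* Write $M=M(x)$. By passing to subsequences, it suffices to treat two cases.

*Case 1: $A(t)=o(A(x))$.* Choose $s$ with $A(s)=\sqrt{A(t)A(x)}$. We have $\Delta_tg(x)=\int\Delta_tw(x-y)N(dy)$. By (4.1) and (H3), the range $x-y\le s$ contributes at most
$$CMx\,\big(J(x,s)+J(x-t,s)\big)=o(Mxb(x)).$$
For $s<z\le x$ we eventually have $t\le z/4$, and
$$\Delta_tw(z)=\int_{z/2}^zu(y)\Delta_tu(z-y)\,dy+\int_0^{z/2}\Delta_tu(y)\,u(z-y)\,dy-\int_{z/2}^{z/2+t}u(y-t)u(z-y)\,dy.$$
Note that $\int_{z/2-t}^{z/2}u=\int_0^{z/2}\Delta_tu\le\omega(z,t)$. So Proposition 7 gives
$$|\Delta_tw(z)|\le3\,\omega(z,t)\sup_{[z/4,z]}u=o(1)\,MA(z)b(z),$$
uniformly in $s<z\le x$. Now apply (4.2).

*Case 2: $A(t)\ge\delta A(x)$ for a fixed $\delta>0$.* Fix $\eta\in(0,\frac12)$. By Case 1 there is $\delta'\in(0,\delta)$ such that $|\Delta_rg(y)|\le\eta M(y)yb(y)$ whenever $y$ is large, $r\ge0$ and $A(r)\le2\delta'A(y)$.

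Choose $z$ with $A(z)=\delta'A(x)$. Then $z<t=o(x)$, and
$$|g-g*\sigma_z|\le C\eta Mxb(x)\quad\text{at the points $x$ and $x-t$.}$$
Furthermore,
$$\Delta_t(g*\sigma_z)(x)=\int_0^x\Delta_tn_z(y)\,w(x-y)\,dy.$$
Eventually $\mu(\eta x)\le\eta x/A(\eta x)\le\eta x/A(t)\le\eta x/(\delta A(x))$. So the range $y\le\eta x$ contributes at most
$$C\mu(\eta x)MA(x)b(x)\le C\eta\delta^{-1}Mxb(x).$$
On $[\eta x,x]$, Lemma 5(c) gives $\Delta_tn_z=o(x\pi(x))$ uniformly. Since $\int_0^xw\le4A(x)^2$, this range contributes $o(xb(x))$. Let $\eta\to0$. ∎

### 4.2 The upper bound

Fix $\eta>0$. By Lemma 10 there is $\varepsilon\in(0,\frac14)$ such that, for large $x$,
$$g(x)\le\eta M(x)xb(x)+\frac1{\varepsilon x}\int_{3x/4}^xg.$$
If $\theta(x)\le\eta\varepsilon$, then (2.8) bounds the last term by $(4/\varepsilon+C\eta M(x))xb(x)$. If $\theta(x)>\eta\varepsilon$, we use instead
$$\int_0^xg\le2xA(x)\le2e^{1/(\eta\varepsilon)}x^2b(x).$$
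In both cases $g(x)\le(C\eta M(x)+C_\eta)xb(x)$.

Take $\eta$ small and apply (2.6). This gives a constant $C'$ with $M(x)\le\frac12M(x+h)+C'$ for all $x\ge0$. Iterating and using the polynomial growth of $M$, we get $M\le2C'$.

Thus $u=O(b)$. By Lemma 10 and (2.6), $v(x+t)-v(x)=o(b(x))$ for $t=o(x)$. We now transfer this to $u$.

If $F$ is arithmetic, then $u(x)=v(h\lfloor x/h\rfloor+h)$. If $F$ is nonarithmetic, the hypotheses do not involve $h$, so the statement about $v$ also holds for $U*\sigma_\varepsilon*\sigma_\varepsilon$, for every fixed $\varepsilon>0$. Apply Lemma 6 with $\nu=U$, $z=h$, $r=2\varepsilon$, and let $\varepsilon\to0$. In both cases,
$$u=O(b),\qquad u(x+t)-u(x)=o(b(x))\quad\text{for }t=o(x).\tag{4.3}$$

### 4.3 The lower bound and the main term

The next lemma is used again in Section 5, so we list its hypotheses separately.

**Lemma 11.** *Assume only (H1), (H2a) and (4.3). Let $x\to\infty$ with $\theta(x)\to0$. Then there exist $z=o(x)$ with $A(z)\asymp A(x)$, and for every such $z$,*
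$$u(x)=A(x)^2p_z(x)+o(b(x)).$$

*Proof.* For fixed $\varepsilon\in(0,1)$, (2.1), (2.2) and (2.4) give $U(\varepsilon x)\sim A(\varepsilon x)\sim A(x)$. Then (2.7) gives
$$\int_0^{\varepsilon x}w\sim A(x)^2,\qquad\mu(x)\sup_{[\varepsilon x,x]}w\le C_\varepsilon\theta(x)\,xb(x)=o(xb(x)).$$
These relations persist if $\varepsilon\to0$ slowly enough. Fix such a sequence $\varepsilon$. In particular, $z=\varepsilon x$ is admissible.

For any admissible $z$, write $g*\sigma_z(x)=\int_0^xw(r)n_z(x-r)dr$. The range $r>\varepsilon x$ contributes $o(xb(x))$, because $\int_0^xn_z\le\mu(x)$. By Lemma 5(b) and (c), the range $r\le\varepsilon x$ contributes $xA(x)^2p_z(x)+o(xb(x))$. On the other hand, (2.6) and (4.3) give $g*\sigma_z(x)=xu(x)+o(xb(x))$. ∎

We also need the following bound, valid for $y\ge0$ and $r\ge x_0$:
$$U((y,y+2r])\ge A(r)\exp\Big(-\frac{y+r}{r\theta(r)}\Big).\tag{4.4}$$
To prove it, put $\lambda=1/(r\theta(r))$. Then $E[e^{\lambda X};X\le r]\ge1-\overline F(r)+\lambda\mu(r)\ge1$. Hence $e^{\lambda S_n}1\{X_1,\dots,X_n\le r\}$ is a submartingale. Stopped at $\tau=\min\{n:S_n>y\}$, it is bounded by $e^{\lambda(y+r)}$. So $P(S_\tau\le y+r)\ge e^{-\lambda(y+r)}$. The strong Markov property and (2.4) give (4.4).

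Now suppose that $u(x_n)=o(b(x_n))$ for some $x_n\to\infty$. By Lemma 11 and (H2b), no subsequence has $\theta(x_n)\to0$. So $\liminf\theta(x_n)>0$, and $b(x_n)\asymp1/m(x_n)$.

By (4.3), the functions $f_n(r)=m(x_n)u(x_nr)$ are locally uniformly bounded and asymptotically equicontinuous on $(0,\infty)$. Along a subsequence they converge locally uniformly to a continuous $f\ge0$.

Apply (4.4) with $y=ax_n$ and $r=\varepsilon x_n$, and use Lemma 5(a). This gives $\int_a^{a+3\varepsilon}f>0$ for all $a,\varepsilon>0$. Thus $\{f>0\}$ is open and dense, and the continuous function
$$r\mapsto\int_{r/4}^{3r/4}f(y)f(r-y)\,dy$$
is positive on $[\frac12,1]$. Hence $w\ge cx_n/m(x_n)^2$ on $[x_n/2,x_n]$. By Lemma 5(a),
$$g(x_n)\ge c\,\mu(x_n/2)\,x_n/m(x_n)^2\ge c'x_nb(x_n).$$
This contradicts $g(x_n)=x_nu(x_n)+o(x_nb(x_n))$.

So $u\asymp b$, and (4.3) becomes (SRT).

Part (i) of Theorem 1 follows from Lemma 11, since $A\overline F=1-\theta$. In part (ii), every subsequence of $(f_n)$ has a further subsequence converging locally uniformly, as above. The limit is continuous, and it is positive because $u\asymp b$. The Laplace transform of $f_n$ is $(1+o(1))/(k_n\Phi(\lambda/x_n))$, which tends to $1/\Psi(\lambda)$. The continuity theorem for Laplace transforms identifies the limit. ∎

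## 5. Necessity

Assume (SRT). Then $u(y)\asymp u(x)$ for $x\le y\le2x$ and large $x$. As $u$ is bounded, there is $K>0$ such that
$$u(y)\le C(x/y)^Ku(x)\qquad(0<y\le x,\ x\text{ large}).\tag{5.1}$$
By (2.4), (2.6) and (2.7),
$$xu(x)\le CA(x),\quad g(x)\sim xu(x),\quad w(x)\asymp A(x)u(x),\quad w(x+t)\sim w(x)\ \text{ for }t=o(x).\tag{5.2}$$
For the last relation, note that $w(x+t)=2\int_0^{x/2}u(y)u(x+t-y)dy+O(|t|u(x)^2)$.

By (2.5), $U(z)^2N((y-z,y])\le(y+2z)\,U((y-z,y+2z])$. Since $U((y_1,y_2])\le\int_{y_1}^{y_2+h}u$, this gives
$$p_z(y)\le Cu(y)/A(z)^2\qquad(h\le z\le y/2,\ y\text{ large}).\tag{5.3}$$

### 5.1 Condition (H1)

It suffices to show $u\asymp b$. Taking $y=x$ and $z=x/2$ in (5.3) gives $A^2q/x\le Cu$.

Next put $\varepsilon=\theta(x)/4$. By (2.5), (2.4) and (5.1),
$$xA(x)\theta(x)=A(x)^2\mu(x)\le\int_{[0,3x]}y\,U(dy)\le2\varepsilon xA(x)+C\varepsilon^{-K}x^2u(x).$$
Hence $xu/A\ge c\,\theta^{K+1}\ge c'e^{-1/\theta}$. This proves $b\le Cu$.

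Conversely, (2.8) gives $u\le Cb+C\theta u$. So $u\le Cb$ wherever $\theta$ is below a suitable positive constant. Elsewhere $u\le CA/x\le Cb$.

Thus (H1) and (4.3) hold.

### 5.2 Inverting the identity

Put $P_z=N*\sigma_z*\sigma_z*\sigma_h*\sigma_h$.

**Lemma 12.** *If $x\to\infty$, $h\le z=o(x)$ and $t=o(x)$, then $\Delta_tP_z(x)=o(xu(x)/A(z)^2)$.*

*Proof.* By symmetry we may take $t\ge0$. Let $k=\sigma_z-F*\sigma_z$. Then
$$k*U=\sigma_z,\qquad\|k\|\le2E\min(X/z,1)=2/A(z).$$
Hence $P_z=k*k*g$, and
$$\Delta_tP_z(x)=\int_0^x(k*k)(y)\,\Delta_tg(x-y)\,dy.$$

Fix $\varepsilon\in(0,\frac12)$. By (SRT) and (5.2), the range $y\le(1-\varepsilon)x$ contributes $o(xu(x))\|k\|^2$, which is of the required order.

On the remaining range we use $g(r)\le\varepsilon x\,v(r)$ for $r\le\varepsilon x$. Put $\tilde p=p_z1_{(x/4,\infty)}$. For large $x$ we have $|k|=\tilde p$ on $(x/4,\infty)$, and therefore $|k*k|\le2|k|*\tilde p$ on $(x/2,\infty)$. So the remaining range contributes at most
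$$4\varepsilon x\,\|k\|\sup_{[x/4,x]}\tilde p*v.\tag{5.4}$$
For large $x$ we have $\tilde p\le8n_z/x$. By (2.4), for all $y$,
$$\sigma_z(y)\le\frac{2}{A(z)}\,(U*\sigma_{2z})(y+z).$$
Since $N*U*v=g$, it follows that for $x/4\le r\le x$,
$$\tilde p*v(r)\le\frac{16}{xA(z)}(g*\sigma_{2z})(r+z)\le\frac{Cu(x)}{A(z)}.$$
So (5.4) is at most $C\varepsilon xu(x)/A(z)^2$. Let $\varepsilon\to0$. ∎

### 5.3 Condition (H2)

Let $x,z,t$ be as in (H2a). Then $z\to\infty$. By (5.3), $p_z(y)=O(\pi(x))$ for $y\in\{x,x+t\}$. At these two points, therefore, $n_z(y)=xp_z(y)+o(x\pi(x))$.

Fix $L\ge8$. By Lemma 12, $P_{z/L}(y)-P_{z/L}(x)=o(x\pi(x))$ uniformly for $|y-x|\le|t|+z$. Lemma 6, with $\nu=N$ and $r=2z/L+2h$, gives
$$|n_z(x+t)-n_z(x)|\le(C/L+o(1))\,x\pi(x).$$
Letting $L\to\infty$ proves (H2a). Then (H2b) follows from Lemma 11 and $u\asymp b$.

### 5.4 Condition (H3)

Let $A(s)=o(A(x))$. Enlarging $s$, we may assume $s\to\infty$. Choose $T$ with $A(T)=\sqrt{A(s)A(x)}$, so that $s=o(T)$ and $T=o(x)$.

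By (5.3), the mean of $P_s$ over $[x-T,x]$ is at most
$$N((x-2T,x])/T\le Cxu(x)/A(T)^2=o(xu(x)/A(s)^2).$$
Lemma 12 then shows that $P_s=o(xu(x)/A(s)^2)$ uniformly on $[x-T,x+T]$. Consequently
$$N([x-s,x+s])\le\int_{x-s}^{x+3s+2h}P_s=o\big(sxu(x)/A(s)^2\big).\tag{5.5}$$

Write $g=g_1+g_2$, where $g_1$ and $g_2$ are the convolutions of $w$ with the restrictions of $N$ to $[x-s,\infty)$ and $[0,x-s)$ respectively. Fix $\eta>0$. By the last relation in (5.2), there is $\varepsilon\in(0,1)$ such that eventually
$$g_2(x+t)\le(1+\eta)g_2(x)\qquad(0\le t\le\varepsilon s).$$
Averaging $g(x+t)$ over these $t$ gives
$$(1+o(1))g(x)\le(1+\eta)g_2(x)+\frac{N([x-s,x+s])}{\varepsilon s}\int_0^{2s}w.$$
By (5.5) and (2.7), the last term is $o(xu(x))$. Since $\eta$ is arbitrary, $g_1(x)=o(xu(x))$. Equivalently,
$$\int_{[0,s]}w(z)F(x-dz)=o(b(x)).\tag{5.6}$$

By (5.2) and $u\asymp b$, there is a fixed $z_0$ with $A(z)b(z)\le Cw(z+z_0)$ for all $z\ge0$. Applying (5.6) to the pair $(x+z_0,s+z_0)$ gives (H3). This completes the proof of Theorem 1. ∎

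## 6. Proofs of the corollaries

**Proof of Corollary 2.** (a) The hypothesis says $\liminf\theta>0$. So $b\asymp A/x$ at infinity, and (H1) holds. By (2.2), $z=o(x)$ is equivalent to $A(z)=o(A(x))$. Hence (H2) is vacuous, and (H3) is (CD) with the range $0\le z<1$ added. That range is controlled by (CD) at the point $x+1$.

(b) Since (H1) and (H2) hold, Proposition 7 applies. For each $R>0$, the norms $\|f_n\|_{(R)}$ are bounded, and
$$\|\Delta_\tau f_n\|_{(R)}=\omega(Rx_n,\tau x_n)/k_n\to0\qquad(n\to\infty,\ \tau\downarrow0).$$
By the Kolmogorov–Riesz criterion, $(f_n)$ is relatively compact in $L^1_{\rm loc}$. Laplace transforms identify the limit.

(c) The hypothesis and (2.2) give $\liminf\theta>0$. For $\delta<1/2$, the integrand in (CD) is at most $C\delta^{2\beta-1}A(x)^2/x$. The mass involved is at most $\overline F(x/2)\le2/A(x)$. So (CD) holds. Finally, $\liminf\theta>1/2$ implies the hypothesis, by (2.2). ∎

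**Proof of Corollary 3.** Karamata's theorem [BGT] gives $A(x)\asymp x^\alpha/\ell(x)$, so $\liminf\theta>0$ by (2.2). The weak convergence gives (1.2) with $x_n=a_n$, where $\Psi$ is the Laplace exponent of $Z$. Since $f_Z$ has Laplace transform $1/\Psi$, Corollary 2(b) gives the $L^1_{\rm loc}$ convergence. The density statement follows because $a_n$ grows geometrically.

For all $r>0$ we have $r\zeta_t(r)=t\int y\,\zeta_t(r-y)\Lambda(dy)$, since both sides are continuous and have Laplace transform $t\Psi'e^{-t\Psi}$. Integrating in $t$ and using $\int_0^\infty t\zeta_t\,dt=f_Z*f_Z$ gives
$$rf_Z(r)=\int_{(0,r)}(f_Z*f_Z)(r-y)\,y\,\Lambda(dy)\qquad\text{for every }r>0.\tag{6.1}$$

Assume (CD). By Corollary 2(a) and Theorem 1(ii), $f_n\to f$ locally uniformly, where $f$ is continuous and $f=f_Z$ almost everywhere. To obtain equality everywhere, rescale $g=N*w$:
$$g(a_nr)/k_n=\int(f_n*f_n)(r-y)\,N_n(dy),\qquad N_n(dy)=k_n\,y\,P(X/a_n\in dy).$$
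The left side tends to $rf(r)$. On the right we use three facts.

* $N_n\to y\Lambda(dy)$ vaguely on $[0,\infty)$, because the derivatives of the concave functions in (1.2) converge.
* $f_n*f_n$ converges locally uniformly on $(0,\infty)$ to the continuous function $f*f=f_Z*f_Z$.
* By (4.1) and (CD), the range $r-y\le\delta$ is negligible as $n\to\infty$ and then $\delta\to0$.

So the right side tends to the right side of (6.1), and $f=f_Z$.

Conversely, suppose $f_Z$ is finite and continuous and the convergence is locally uniform. Since each $Z_t$ has support $[0,\infty)$, the open set $\{f_Z>0\}$ is dense in $(0,\infty)$. Hence $f_Z*f_Z>0$ on $(0,\infty)$, and $f_Z>0$ by (6.1). As $a_{n+1}/a_n$ is bounded, (SRT) follows, and so does (CD).

For $\alpha>1/2$, Potter's bounds [BGT] and Corollary 2 give (CD). If $A(x)\asymp\sqrt x$, then (CD) is equivalent to
$$\lim_{\delta\to0}\limsup_{x\to\infty}\sqrt x\,F([x-\delta x,x])=0.$$
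Now $k_nP(X/a_n\in\cdot)\to\Lambda$ vaguely on $(0,\infty)$, $k_n\asymp\sqrt{a_n}$, and $a_{n+1}/a_n$ is bounded. So this condition holds exactly when $\Lambda$ has no atoms. ∎

**Proof of Corollary 4.** Here $\overline F$ is slowly varying, so $\theta\to0$ and $A\sim1/\overline F$.

Suppose $u\sim\varphi A^2$. Then (SRT) holds, so $b\asymp\varphi A^2$. Theorem 1(i) gives (a), and (H3) gives (b).

Conversely, assume (a) and (b). Split $(x/2,x]$ into $j$ equal intervals, where $j\to\infty$ so slowly that $A(x/(2j))\sim A(x)$. Then (a) gives $q(x)\sim x\varphi(x)\log2$, so $q$ is slowly varying. Summing over dyadic intervals and using Potter's bounds gives $\mu(x)\le Cxq(x)$ for large $x$. Hence $e^{-1/\theta}\le\theta\le CAq$, so $b\asymp\varphi A^2$ and $\pi\asymp\varphi$.

Now (H1) holds, (a) gives (H2), and (b) gives (H3). Theorem 1(i) and (a) yield $u\sim\varphi/\overline F^{\,2}$. ∎
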